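\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Luk}{\L ukasiewicz}
\newcommand{\newword}[1]{\textsl{#1}}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Cor}{Cor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\sloppy

\title[Bernoulli automorphisms with the optimal rate of mixing]{Bernoulli automorphisms of free MV-algebras\\ with the optimal rate of mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphisms of the free MV-algebra on $n$ generators are dual to the piecewise-linear homeomorphisms of the $n$-cube that have, together with their inverses, integer coefficients. All of these preserve Lebesgue measure, and Panti showed that for even $n$ some of them are Bernoulli. We determine how fast they can mix. For every $n\ge2$ we construct one that fixes the boundary pointwise, is Bernoulli, and has correlations $O(1/k)$ at time $k$, both for H\"older observables and uniformly over all pairs of convex sets. For convex sets the order $1/k$ is best possible: no automorphism does better. Moreover, no automorphism mixes exponentially.
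\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 06D35; 37A25; 37D25}

\maketitle

\section{Preliminaries}

MV-algebras are the algebraic counterpart of \Luk\ infinite-valued logic; see~\cite{CDM}. We need only a concrete description of the free ones. Let $X=[0,1]^n$, with interior $X^\circ$, centre $o$, and Lebesgue measure $\lambda$. A \newword{$\Zbb$-map} on a rational polyhedron is a continuous map given by finitely many affine maps with integer coefficients. By McNaughton's theorem, the free MV-algebra $\Free_n$ consists of the $\Zbb$-maps $X\to[0,1]$.

A \newword{$\Zbb$-embedding} is an injective $\Zbb$-map, from a finite union of rational $n$-simplexes to $\Rbb^n$, whose linear parts have determinant $\pm1$. The $\Zbb$-embeddings of $X$ onto itself are the \newword{McNaughton homeomorphisms}. The automorphisms of $\Free_n$ are exactly the maps $f\mapsto f\circ S$ with $S$ a McNaughton homeomorphism, called the \newword{dual} of the automorphism~\cite{DGP,Mundici}. Every such $S$ preserves $\lambda$ and permutes the finite set of rational points with any given denominator.

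We use three ways of measuring how fast $S$ mixes. The first two are
\[
\Cor_k(f,g)=\int f\cdot(g\circ S^k)\,d\lambda-\int f\,d\lambda\int g\,d\lambda,
\qquad
\Delta(k)=\sup_{P,Q}\bigl|\Cor_k(1_P,1_Q)\bigr|,
\]
where $P,Q$ range over the convex subsets of $X$. For the third, let $\Acal_q$ be the partition of $X$ into $q^n$ equal cubes, and put
\[
\beta_q(k)=\sup_{l\ge0}\sum_{P,Q}\bigl|\lambda(P\cap Q)-\lambda(P)\lambda(Q)\bigr|,
\]
where $P$ ranges over $\bigvee_{j=-l}^{0}S^{-j}\Acal_q$ and $Q$ over $\bigvee_{j=k}^{k+l}S^{-j}\Acal_q$.

If $\beta_q(k)\to0$ as $k\to\infty$, then $\Acal_q$ is \newword{weak Bernoulli}, and the factor it generates is isomorphic to a Bernoulli shift~\cite{FO}. A system generated by an increasing sequence of Bernoulli factors is Bernoulli~\cite{Ornstein}. These two theorems are the only nonelementary facts of ergodic theory that we use. The letters $C$ and $c$ denote positive constants, large and small respectively, which may change from line to line.

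\section{Statement of the result}

Panti~\cite[Theorem~2.1]{Panti} constructed Bernoulli automorphisms of $\Free_2$ whose duals fix the boundary of the square and are chaotic in the sense of Devaney. Direct products then give Bernoulli automorphisms for every even $n$ (see also~\cite[Problem~5.5]{PantiProduct}), although these move the boundary. His proof rests on Pesin theory and gives no rate of mixing. We obtain a rate, in every dimension and with the boundary fixed, and we show that it is optimal. The restriction $n\ge2$ is necessary, since $\Free_1$ has only two automorphisms.

\begin{theorem}\label{main}
For every $n\ge2$ there is a family of automorphisms of $\Free_n$, indexed by the sufficiently large integers $N$, whose duals $B=B_N$ have the following properties:
\begin{enumerate}
\item $B$ fixes $\partial X$ pointwise and is chaotic in the sense of Devaney;
\item $B$ is isomorphic to a Bernoulli shift;
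\item for every $A\ge1$ there is $C$ such that
\[
\beta_q(k)\le C/k\qquad\text{for all $k\ge1$ and all $q\le k^A$};
\]
in particular $\Delta(k)=O(1/k)$, and $\Cor_k(f,g)=O(1/k)$ for all H\"older functions $f,g$;
\item there is $f\in\Free_n$ with $\liminf_{k\to\infty} k\Cor_k(f,f)>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{lower}
Let $S$ be the dual of any automorphism of $\Free_n$. There is $c>0$ such that:
\begin{enumerate}
\item $\Delta(k)\ge c/k$ for every $k\ge1$;
\item $\limsup_{k\to\infty}k\beta_3(k)>0$;
\item for all $0<\gamma\le1$ and $k\ge1$, some function $f$ of $\gamma$-H\"older norm at most $1$ satisfies $\Cor_k(f,f)\ge ck^{-1-\gamma}$.
\end{enumerate}
In particular, $S$ is not exponentially mixing on any H\"older space.
\end{theorem}

\begin{proof}
Let $f_0=\bigwedge_i(x_i\wedge\neg x_i)$, which is the distance from $\partial X$, and let $V_\eps=\{f_0<\eps\}$. Then $2\eps\le\lambda(V_\eps)\le2n\eps$ for $\eps\le1/2$. Triangulate $X$ so that $S$, $f_0$ and $f_0\circ S$ are affine on each simplex.

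Suppose that an $n$-simplex has a facet in $\partial X$. On it, $f_0$ and $f_0\circ S$ are nonnegative affine functions that vanish on that facet, and their linear parts are primitive integer covectors. Hence they coincide. Any other $n$-simplex has at least two vertices where $f_0>0$, so it meets $V_\eps$ in measure $O(\eps^2)$. Therefore $\lambda(V_\eps\cap\{f_0\circ S\ne f_0\})\le C\eps^2$.

Take $\eps=1/(C'k)$ with $C'=\max(C,256n^2)$. The points that lie in $V_\eps$ at all times $0,\dots,k$ have measure at least $2\eps-Ck\eps^2\ge\eps$. Thus $\Cor_k(1_{V_\eps},1_{V_\eps})\ge\eps-4n^2\eps^2\ge\eps/2$. The complement of $V_\eps$ is a cube and has the same correlation, so (1) follows.

For (3), let $\rho=\sqrt\eps/(8n)\ge2\eps$ and $f=\max(0,1-f_0/\rho)$. Then $\Cor_k(f,f)\ge\eps/4-\eps/16$, and $f$ has $\gamma$-H\"older norm $O(k^{\gamma/2})$. Normalizing $f$ gives (3).

For (2), let $p_k$ be the measure of the points that avoid the central cube of $\Acal_3$ at the times $0,\dots,k-1$. We have $p_k\ge c/k$ and $p_{3k}\le p_k^2+\beta_3(k)$. Suppose that $\beta_3(k)=o(1/k)$. Since $p_k$ decreases and $p_1<1$, we get $p_k\to0$. Then $3kp_{3k}\le3p_k\cdot kp_k+o(1)$ forces $3^jp_{3^j}\to0$, a contradiction.
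\end{proof}

So the best rate that an automorphism can achieve, in terms of $\Delta$ or of the weak Bernoulli coefficients, is exactly $1/k$. Two things are not settled here. We do not compute how large $N$ must be. Also, on a single H\"older space the two theorems place the best rate over all automorphisms only between $k^{-1-\gamma}$ and $k^{-1}$; for our examples it is $k^{-1}$, by Theorem~\ref{main}(4).

From the viewpoint of ergodic theory, Panti's maps and ours are linked twist maps, in the tradition of~\cite{BE,Wojtkowski}. For a linear linked twist map of the $2$-torus, Springham and Sturman~\cite{SS} proved the bound $O(1/k)$; see also~\cite{VZ}. That a wall slows down mixing is a familiar observation in fluid dynamics~\cite{Walls}. Smooth Bernoulli maps exist in all dimensions $n\ge2$~\cite{BFK}, and $C^{1+\alpha}$ ones with polynomial decay exist on surfaces~\cite{PSS}, but those constructions do not produce $\Zbb$-maps.

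From the viewpoint of algebraic logic, $\int f\,d\lambda$ is the average truth-value of the formula $f$~\cite{Mundici}. Panti observed that, under the iterates of a Bernoulli automorphism $\sigma$, the average of $\sigma^k(f)$ with respect to any density tends to this value. For our automorphisms the error is $O(1/k)$ if the density is H\"older, or uniform on a convex body. Theorem~\ref{lower} says that every invertible substitution has a longer memory than exponential mixing would allow: a valuation in which some variable is within $\eps$ of a classical truth-value typically keeps this feature for about $1/\eps$ iterations.

The proof of Theorem~\ref{main} borrows several ideas. The twists along polygons come from~\cite{Panti}. Lemma~\ref{growth} is a growth lemma in the style of~\cite{CZ}, and stable directions that contract only on average are treated in the spirit of~\cite{Dolgopyat}. Comparing a map with a small random perturbation is the method of~\cite{LSV,LM}; here the comparison is made in total variation, by a convexity argument. The splitting in \S\ref{proofmain} is Nummelin's~\cite{Nummelin}, and the mechanism behind statement (4) is that of~\cite{Sarig,Gouezel}.

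\section{The family $B_N$}

Choose two of the coordinates, and call the others $z=(z_1,\dots,z_{n-2})$. In the plane of the chosen two, take either the unit square or a triangle spanned by three of its vertices. Number the sides cyclically. Let $r_s$ be the primitive integer affine function that vanishes on the side $s$ and is positive inside, and let $r=\min_sr_s$. Put $w=1-2r$ and $\ell=4w$ for the square, and $w=1-3r$ and $\ell=3w$ for a triangle. A \newword{standard tube} is a subset of $X$ of the form
\[
\{r^-\le r\le r^+,\quad z_i^-\le z_i\le z_i^+\text{ for all }i\},
\]
with rational bounds and nonempty interior, on which $r\ge0$ and $w>0$.

On the \newword{piece} $\{r=r_s\}$ of the tube, the functions $r$, $\theta=r_{s-1}-r_s$ and $z$ are unimodular integer coordinates, and $0\le\theta\le w$. We define a flow $\varphi^t$ by increasing $\theta$ at unit speed, passing to the next piece when $\theta=w$:
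\begin{equation}\label{flow}
\varphi^t(s;r,\theta,z)=(s+j;r,\theta+t-jw,z)\qquad\text{for a suitable }j\in\Zbb.
\end{equation}
Its orbits, the \newword{circles} of the tube, are the level sets of $(r,z)$ and have period $\ell$. Its \newword{velocity} $v$ takes finitely many values, and so do the \newword{base covectors} $dr,dz_1,\dots,dz_{n-2}$.

Let $e$ be a common denominator of the bounds, let $\Lambda\ge1$ be an integer, and put
\[
\alpha=e\min_i\bigl(r-r^-,\ r^+-r,\ \Lambda(z_i-z_i^-),\ \Lambda(z_i^+-z_i)\bigr),\qquad\omega=\alpha/\ell;
\]
for $n=2$ only the first two terms are present. The \newword{twist} $\tau(x)=\varphi^{\alpha(x)}(x)$ rotates each circle by $\omega$ turns and fixes the boundary of the tube. By~\eqref{flow} it is a $\Zbb$-embedding.

A \newword{tube} is a set $T\subseteq X$ given as the image of a standard tube under a $\Zbb$-embedding $h$. We transport all the above objects by $h$. Extended by the identity, the twist of a tube is a McNaughton homeomorphism that fixes $\partial X$.

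Two tubes are \newword{transversal} in a region if, almost everywhere in their common part of that region, no base covector of either vanishes on the velocity of the other. The covector $\ell\,d\omega=d\alpha-\omega\,d\ell$ is either a nonzero multiple of $dr$, or is $\pm e\Lambda\,dz_i+O(1)$ uniformly in $\Lambda$. So, for transversal tubes $T,T'$ and large $\Lambda$, the quantity $|d\omega'(v)|$ is bounded away from $0$.

\begin{lemma}\label{tubes}
There are tubes $T_1,\dots,T_m$, with $m\ge n+2$, an open simplex $U$, and a choice of $\Lambda$, with the following properties.
\begin{itemize}
\item[(T1)] The tubes cover $X$.
\item[(T2)] If $i\ne j$, then $|d\omega_j(v_i)|\ge c$ at almost every point of $T_i\cap T_j$ that lies in none of $T_{i+1},\dots,T_{j-1}$ (indices modulo $m$).
\item[(T3)] For every circle $\gamma_0$ and every open ball $E\subseteq U$ there are circles $\gamma_1,\dots,\gamma_s$, with $s\ge1$ and each in the interior of its tube, such that $\gamma_s$ meets $E$, and any two consecutive circles among $\gamma_0,\dots,\gamma_s$ meet and belong to different tubes.
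\item[(T4)] $U$ lies in the interior of each of $T_1,\dots,T_{n+1}$. For $2\le i\le n$ it lies in a single piece of $T_i$; on $U$ we have $h_i=\mathrm{id}$ and $v_i=\pm e_i$, and $\alpha_i,\ell_i$ are affine functions of $x_{i-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: shears.} Let $M$ be a large integer. On each interval $[a/b,a'/b']$ between consecutive Farey fractions of order $M^2$, put $\chi(t)=M\min(bt-a,a'-b't)$, and extend $\chi$ with period $1$. Then $\chi$ has integer coefficients and isolated zeros, $0\le\chi\le1/M$, and all its slopes are at least $M$ in absolute value.

Let $u\ne0$ be an integer vector, and let $\zeta_1,\zeta_2,\dots$ be finitely many integer affine functions with $d\zeta_a(u)=0$. Put $\psi=\max(0,\min_a\zeta_a)$. The \newword{shear} of the prism $Z=\{\psi>0\}$ is the map $x\mapsto x+\chi(\psi(x))u$. It is a homeomorphism of $\Rbb^n$, close to the identity and equal to it off $Z$, and it is a $\Zbb$-embedding on any cube.

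Call $(Z,u)$ \newword{generic} for a finite family of tubes if $d\zeta_a(v)\ne0$ and $\xi(u)\ne0$ for all $a$, all velocities $v$ and all base covectors $\xi$ of the family. Suppose that finitely many generic pairs are given, and that we apply the shear of one of them to one tube. In $Z$, the new velocities and base covectors have the form
\[
v+t\,d\zeta_a(v)u,\qquad\xi-t\,\xi(u)\,d\zeta_a,\qquad\text{with }|t|\ge M.
\]
Each quantity that occurs in the definitions of transversality and of genericity is then an affine function of $t$ that is not identically zero. Hence, if $M$ is large, \emph{the new tube is transversal in $Z$ to all the others, and all the given pairs remain generic}. We shall use this repeatedly, with a new large $M$ each time.

\emph{Step 2: outer tubes.} Let $\Sigma=\{1/10\le\|x-o\|_\infty\le3/10\}$. Consider the integer affine functions $\eta$ that vanish at $o$ and whose linear coefficients are nonzero and have distinct absolute values. Then $d\eta$ vanishes on no standard velocity and is proportional to no standard base covector. Finitely many hyperplanes $\{\eta=0\}$ cut $\Rbb^n$ into closed cones $D$ with apex $o$, so narrow that, up to a symmetry of the cube depending on $D$, all $x\in D$ satisfy
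\[
x_1-\tfrac12\le-\tfrac23\|x-o\|_\infty,\qquad x_2-\tfrac12\le\tfrac13\|x-o\|_\infty.
\]
Let $T_D=\{x\in X:0\le r\le3/10\}$, with $r=\min(x_1,x_2,1-x_1-x_2)$. Since $r\ge3/10$ forces $3/10\le x_1\le2/5$, we have
\begin{equation}\label{cover}
T_D\supseteq(D\cap X)\setminus\Sigma,\qquad\operatorname{int}T_D\supseteq(D\cap X^\circ)\setminus(\Sigma\cup\{o\}).
\end{equation}
Each circle of $T_D$ leaves $D$, because its vertex $(1-2r,r,z)$ is not in $D$.

Write $D$ as an intersection of half-spaces $\{\eta\le0\}$. For each of these, fix an open ball $E\subset X^\circ$ centred on $\{\eta=0\}$ and at positive distance from $T_D$; this is possible because $x_1+x_2\le1$ on $T_D$. Let $x\in T_D$ with $\eta(x)\ge0$. Choose an integer vector $u$ that points from $x$ almost towards the centre of $E$, on which no standard base covector vanishes, and with $d\eta(u)=0$ if $\eta(x)=0$. Take a thin prism around the line $x+\Rbb u$, and intersect it with $\{\eta>0\}$ if $\eta(x)=0$. We can arrange that the resulting pair $(Z,u)$ is generic for the standard tubes, and that every line in $\overline Z$ parallel to $u$ meets $E$.

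Let $Z^-$ be the part of $Z$ that precedes $E$ in the direction $u$. If $Z$ is thin enough, then $Z^-\subseteq\{\eta>0\}$, and the closure of $Z^-$ contains a neighbourhood of $x$ in $\{\eta\ge0\}$. By compactness, finitely many such sets $Z^-$, all disjoint from $D$, have closures that cover $T_D\setminus D$.

Apply the corresponding shears to $T_D$ one after another, each only on its set $Z^-$. The tube stays away from the balls $E$, so these maps are $\Zbb$-embeddings of it. They move points towards a ball in $X^\circ$. By convexity the tube stays in $X$, and every point that is moved ends up in $X^\circ$. Do this for each $D$ in turn, and call the resulting tubes \newword{outer}.

The shears applied to $T_D$ fix $D$, so \eqref{cover} persists, by invariance of domain. Almost every point of $T_D\setminus D$ is moved by some shear; looking at the last one that moves it, we see that $T_D$ has been made transversal to all the other tubes outside $D$. Distinct cones have disjoint interiors, so the outer tubes are pairwise transversal.

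Finally, each original circle contains a segment outside $D$. This segment is transversal to all the hyperplanes $\{\zeta_a=\text{const}\}$, so all but finitely many of its points are moved. Hence every circle of an outer tube meets $X^\circ\setminus\{o\}$. By compactness there is a compact set $\Gamma$, with $\Sigma\subseteq\Gamma\subset X^\circ\setminus\{o\}$, that meets all these circles.

\emph{Step 3: inner tubes.} Fix $y$ with $1/3<y_1<\dots<y_n<1/2$. Let $T_1$ be a standard tube built on the triangle $\{x_1+x_2\le1\}$ of the $(x_1,x_2)$-plane. For $2\le i\le n$, let $T_i$ be one built on the square of the $(x_{i-1},x_i)$-plane. We take these \newword{special} tubes inside $X^\circ\setminus\{o\}$, with $y$ in their interiors, and with $r-r^-$ strictly the smallest term of $\alpha$ at $y$ when $\Lambda=1$. Near $y$ we have $v_1=\pm(e_1-e_2)$, while $v_i=\pm e_i$ and $r=x_{i-1}$ for $2\le i\le n$.

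Let $U$ be a small open rational simplex around $y$. We choose it so that the linear parts of its facet equations vanish on no velocity, and are proportional to no base covector, of any standard or outer tube.

Every $x\in X^\circ\setminus\{o\}$ can be joined to $y$ along standard circles contained in $X^\circ\setminus\{o\}$. Indeed, in the plane, the triangular circle $\{r=s\}$ meets all the square circles $\{r=t\}$ with $s\le t\le(1-s)/2$, and $s>0$ may be arbitrarily small. In dimension $n$, we first make $x_1=y_1$, and then move $(x_1,x_j)$ to $(y_1,y_j)$ for $j=2,\dots,n$.

By compactness, there are finitely many standard tubes in $X^\circ\setminus\{o\}$, which we call \newword{ordinary}, with the following property: $\Gamma$ is a finite union of compact sets, each of which is carried into $U$ by a nonempty composition of maps $\varphi^t$, all applied at interior points of ordinary tubes. This property persists when the tubes are moved by homeomorphisms of $\Rbb^n$ close to the identity. We add two more ordinary tubes that contain $\overline U$ in their interiors. We number them $T_{n+1}$ and $T_m$, and place all other ordinary tubes and all outer tubes between them.

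Now shear each special tube successively, using as prisms the open half-spaces that lie beyond the facets of $U$. Then shear each ordinary tube once, using a half-space that contains $X$. By Step~1, all pairs of tubes are now transversal, except possibly within $U$ for the pairs formed by a special tube and a special or outer one.

\emph{Step 4: verification.} Property (T4) is clear, and (T1) follows from~\eqref{cover} and $\Sigma\subseteq\Gamma$. Within $U$, the only pairs in (T2) that involve a special tube are $(m,1),(1,2),\dots,(n,n+1)$. The first and the last are transversal. For the others, $d\omega_{i+1}$ is a nonzero multiple of $dx_i$, and $dx_i(v_i)\ne0$. So (T2) holds for large $\Lambda$.

For (T3), every circle of an outer tube meets $\Gamma$. By~\eqref{cover}, any other circle meets either $\Gamma$ or an interior circle of an outer tube. From $\Gamma$ we reach $U$ along interior circles of ordinary tubes. Within $U$ we reach $E$ along special circles, because $v_1,\dots,v_n$ are constant and linearly independent there. It remains to delete repetitions and, if only $\gamma_0$ is left, to append a special circle of another tube.
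\end{proof}

The family of Theorem~\ref{main} is
\[
B_N=\tau_m^N\circ\dots\circ\tau_1^N.
\]

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Let $Y=X\times\Zbb/m\Zbb$, let $\mu$ be Lebesgue measure on each \newword{sheet} $X\times\{i\}$, and let $F(x,i)=(\tau_i^Nx,i+1)$. We agree that one application of $F$ takes time $1/m$, so that $B$ is the time-one map of the first sheet. We often identify a subset of a sheet with its projection to $X$.

Finitely many hyperplanes, independent of $N$, cut $X$ into open convex \newword{cells} with the following properties. Each cell lies either inside or outside $U$, and likewise for each tube. A cell inside $T_i$ lies in a single piece, and $h_i^{-1}$ and $\alpha_i$ are affine on it. We use the same cells in every sheet. Let $O$ be the union of the cells that lie in at least two tubes, and put
\[
Y_*=\{(x,i):x\in O\cap T_i\}.
\]

By (T3), every circle contains an arc in the interior of another tube. Also, $\omega_i$ is irrational almost everywhere. Hence almost every point of $Y$ is \newword{regular}: its orbit stays in the cells, and visits $Y_*$ infinitely often in both directions of time. The first return map $G$ of $Y_*$ preserves $\mu$ and is given by
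\[
G(x,i)=(\tau_i^{NR}x,j),\qquad R=R(x,i)=\min\{t\ge1:\tau_i^{Nt}x\in O\},
\]
where $T_j$ is the first tube after $T_i$, in cyclic order, that contains $\tau_i^{NR}x$. Note that $j\ne i$, and that the return takes time at most $R$. We write $t_j(y)$ for the time of the $j$th return of $y$.

A \newword{$q$-cell} is the intersection of a cell with the interior of a cube of $\Acal_q$. Group together the points of $Y_*$ whose $F$-orbits visit the same sequence of $q$-cells up to the $a$th return. The connected components of these classes are the \newword{forward $(a,q)$-cylinders}, and their $G^a$-images are the \newword{backward} ones. On a $q$-cell, the affine formula for $F$ is determined by the $q$-cell of the image and by the integer $j$ in~\eqref{flow}, and the points that share these data form a convex set. By induction, \emph{cylinders are open and convex, and the iterates of $F$ that define them are affine on them}.

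An \newword{$\eps$-box} is the intersection of a cell of $Y_*$ with a cube $y+[-\eps,\eps]^n$ centred at a point of that cell. For $\eps\le1$ it contains a ball of radius $c\eps$.

The dynamical input consists of three lemmas, proved in the next two sections. They hold for every large $N$. In this section $N$ is fixed, and constants may depend on it.

\begin{lemma}\label{returns}
For all $k\ge1$ we have:
\begin{itemize}
\item[(a)] $\mu\{R\ge k\}\le Ck^{-2}$;
\item[(b)] if $J\le k^{1/20}$, the points of $Y$ whose $J$th visit to $Y_*$ occurs after time $k$ have measure at most $C/k$;
\item[(c)] the points of the first sheet that do not visit $Y_*$ up to time $k$ have measure at least $c/k$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{leaves}
Let $a,q\ge1$ and $\delta>0$. Every $y\in Y_*$ outside a set of measure at most $C(q\delta)^c$ is the centre of an $(n-1)$-dimensional disc $\gamma^s$ and of a segment $\gamma^u$, both of radius $\delta$ and forming an angle at least $c$, which lie in the forward and in the backward $(a,q)$-cylinder of $y$, respectively. For $j\le a$, both $G^j\gamma^s$ and $G^{-j}\gamma^u$ have radius at most $2^{-j}$.
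\end{lemma}

\begin{lemma}\label{common}
Let $\eps$ be small and $K\ge C\log(1/\eps)$. There is a countable family $\Qcal$ of disjoint subsets of the first sheet, of total measure at least $c$, with the following properties.
\begin{itemize}
\item[(a)] Each $Q\in\Qcal$ lies in a forward $(K,1)$-cylinder, and $G^KQ$ has diameter at most $\eps/2$.
\item[(b)] For every $\eps$-box there are numbers $c_t\ge0$, indexed by $t\in\frac1m\Zbb$ and with $\sum_tc_t\ge c$, such that a uniformly distributed point $y$ of the box satisfies
\[
\sum_{j=K}^{2K}\Pbb\bigl(t_j(y)=t,\ G^jy\in Q\bigr)\ge(c_t+c_{t-1})\lambda(Q)\qquad\text{for all $t$ and all $Q\in\Qcal$}.
\]
\end{itemize}
\end{lemma}

We also need two elementary facts.

\begin{lemma}\label{convex}
Let $P,Q\subseteq X$ be convex, with $Q$ open, and let $|\cdot|$ denote Lebesgue measure in the dimension of $P$. Suppose that $Q-P$ contains the closed ball of radius $\delta\le1$ about $0$. Then $g(z)=|(P+z)\cap Q|$ satisfies
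\[
g(z)\ge(1-n|z|/\delta)\,g(0),\qquad g(0)\ge c\,\delta^n|P|\lambda(Q),
\]
with $c$ depending only on $n$.
\end{lemma}

\begin{proof}
Let $z'\in Q-P$, and pick $x\in P\cap(Q-z')$. For $0\le t\le1$, the homothety with centre $x$ and ratio $1-t$ maps $P\cap(Q-z)$ into $P\cap(Q-(1-t)z-tz')$. Hence
\[
g\bigl((1-t)z+tz'\bigr)\ge(1-t)^ng(z).
\]
Applying this with starting point $0$ and $z'=\delta z/|z|$ gives the first inequality. Applying it with $z'=-\delta z/|z|$ gives $g(0)\ge(\delta/(\delta+|z|))^ng(z)$. The second inequality follows, because the integral of $g$ over $[-1,1]^n$ is $|P|\lambda(Q)$.
\end{proof}

\begin{lemma}\label{renewal}
Let $\Theta=\Theta'+\iota$ be a positive integer random variable, where $\iota$ is uniform on $\{0,1\}$ and independent of $\Theta'$. Assume that $\Pbb(\Theta>t)\le L(1+t)^{-7/4}$ for all $t\ge0$. Let $u_t$ be the probability that $t$ is a partial sum (possibly the empty one) of a sequence of independent copies of $\Theta$. Then
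\[
|u_t-u_{t-1}|\le CL^{11}(1+t)^{-3/2},
\]
with $C$ an absolute constant.
\end{lemma}

\begin{proof}
Put $\rho_t=\Pbb(\Theta>t)$, $\rho(z)=\sum\rho_tz^t$ and $e_t=u_t-u_{t-1}$. Then $(1-z)\rho(z)=1-\Ebb z^\Theta$, so $\rho$ has no zeros in the open unit disc, and $e(z)=\sum e_tz^t$ equals $1/\rho(z)$.

On the unit circle we have $|\rho(z)-\rho(1)|\le CL|1-z|^{1/2}$, with $\rho(1)\ge1$. We also have $|\Ebb z^\Theta|\le|1+z|/2$, which gives $|\rho(z)|\ge|1-z|/8$. Together these yield $|e(z)|\le CL^2$ on the disc.

From $e'=-\rho'e^2$ and Parseval's identity we get $\sum t^2e_t^2\le CL^{10}$. Hence $\sum_{s\ge t}|e_s|\le CL^5(1+t)^{-1/2}$. The same differential equation gives
\[
t|e_t|\le\sum_{i+j+l=t}i\rho_i|e_j||e_l|\le CL^{11}t^{-1/2},
\]
since one of $i,j,l$ is at least $t/3$.
\end{proof}

\subsection*{A perturbed orbit}
Fix $A$, a large $k$, an integer $q\le k^A$, and $l\ge0$. No estimate below depends on $l$. Choose a negative power $\delta$ of $k$ for which the exceptional set of Lemma~\ref{leaves} has measure at most $k^{-6}$. Put $\eps=\delta k^{-6}$. Choose an integer $K$ of order $\log k$ such that Lemma~\ref{common} applies and $2^{-K}\le\eps k^{-6}$.

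A \newword{kick} replaces $y\in Y_*$ by $y+z$, with $z$ uniform in $[-\eps,\eps]^n$, provided that $y+z$ lies in the cell of $y$; otherwise it leaves $y$ in place. Kicks take no time. By symmetry, they preserve $\mu$.

Start from $(x,1)$, with $x$ uniform in $X$, and follow $F$ until the first visit $y_0$ to $Y_*$. The orbit then proceeds in \newword{blocks}. Block $b\ge0$ starts from $y_b$ and consists of a kick, $n_b$ returns under $G$, and a second kick, which produces $y_{b+1}$. Here $n_b$ is uniform in $\{2K,\dots,3K\}$, and all random choices are independent. Let $x_k$ be the position at time $k$, before any kick made at that time. The \newword{record} of the orbit consists of:
\begin{itemize}
\item the \newword{past name}, i.e., the cubes of $\Acal_q$ that contain $B^{-l}x,\dots,x$;
\item the times in $[0,k]$ at which the orbit visits $Y_*$;
\item the \newword{future name}, i.e., the cubes of $\Acal_q$ that contain $x_k,\dots,B^lx_k$.
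\end{itemize}

\begin{lemma}\label{record}
The laws of the record with and without kicks differ by at most $Ck^{-4}$ in total variation.
\end{lemma}

\begin{proof}
Let \newword{junction} $b$ consist of the kicks made between the returns of block $b-1$ and those of block $b$; it has one kick if $b=0$, and two otherwise. Let $\Rcal_b$ be the law of the record when only the junctions $0,\dots,b-1$ are performed. Junctions at times $\ge k$ do not affect the record, so it suffices to show that $\|\Rcal_b-\Rcal_{b+1}\|\le Ck^{-5}$ for $b<mk$.

We may restrict to the event that the first visit occurs before time $k$. On this event $y_0$ has density at most $mk$ with respect to $\mu$. The same then holds for every $y_b$, and for the point $y$ at which junction $b$ is reached. Put $a=m(k+l+1)+3K$. Outside an event of probability $Ck^{-5}$, the point $y$ has the leaves $\gamma^s,\gamma^u$ of Lemma~\ref{leaves}, and is so far from the boundary of its cell that the junction acts as a translation by an independent random vector $z$, with $|z|\le2\sqrt n\,\eps$.

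Let $b\ge1$. Condition on $n_{b-1}$ and on the orbit up to $y_{b-1}$. Outside an event of probability $Ck\eps$, the first kick of block $b-1$ yields a uniform point of a cube $V$ of side $2\eps$. Then $y$ is uniformly distributed on the union of the convex sets $P=G^{n_{b-1}}(V\cap V')$, where $V'$ ranges over the forward $(n_{b-1},1)$-cylinders. The set $P$ that contains $y$ determines the time of the junction. If this time is less than $k$, the record is determined by $P$ and by the forward $(a,q)$-cylinder $Q$ that contains the point just after the junction.

The leaf $\gamma^u$ of $y$ lies in $P$, unless $G^{-n_{b-1}}y$ is within $2^{-K}$ of $\partial V$; this exception has probability at most $Ck^{-6}$. If $P\cap Q$ contains a nonexceptional point, then $Q-P\supseteq\gamma^s-\gamma^u$ contains a ball of radius $c\delta$ about $0$. By Lemma~\ref{convex},
\[
\lambda\bigl((P+z)\cap Q\bigr)\ge(1-C\eps/\delta)\,\lambda(P\cap Q).
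\]
The remaining pairs $(P,Q)$ have total probability at most that of the exceptional events. Summing over all pairs and averaging over the conditioning, we see that the junction changes the law of $(P,Q)$ by at most $Ck^{-5}$.

For $b=0$, we treat separately each of the at most $mk$ possible times of the first visit, and let $P$ range over the backward $(a,q)$-cylinders. For a given time, the law of $y$ is the restriction of $\mu$ to a union of such cylinders, and $P$ determines the past name. The same argument applies.
\end{proof}

\subsection*{Renewals}
Given $y_b$, the first kick of block $b$ lands uniformly in an $\eps$-box with probability at least $c$. Suppose that $n_b=j+K$, and that after $j$ returns the orbit lies in $Q\in\Qcal$. Then the remaining duration $t_Q$ of the block depends only on $Q$. Moreover, the outcome of the second kick has density at least $(2\eps)^{-n}$ on an $(\eps/2)$-box $E_Q$, centred at a fixed point of $G^KQ$.

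Define a random pair $(t_*,y_*)$ by choosing $Q\in\Qcal$ with probability proportional to $\lambda(Q)$, putting $t_*=t_Q$, and taking $y_*$ uniform in $E_Q$. By Lemma~\ref{common}, the joint law of the duration of block $b$ and of $y_{b+1}$, given $y_b$, dominates $p=c/K$ times the law of
\[
(\vartheta+\iota+t_*,\ y_*).
\]
Here $\vartheta$ has law proportional to $(c_t)$, $\iota$ is uniform on $\{0,1\}$, and $\vartheta$, $\iota$, $(t_*,y_*)$ are independent. Only the law of $\vartheta$ depends on $y_b$.

We may therefore generate the perturbed orbit as follows. Each block is declared \newword{successful} with probability $p$, independently of the past. Its duration and endpoint are drawn from the above law if it is successful, and from the normalized remainder otherwise. The path inside the block is then filled in according to its conditional law, given the starting point, the duration and the endpoint.

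In a successful block, we call the starting time plus $\vartheta+\iota$ a \newword{renewal}. It is an integer, because $\Qcal$ lies in the first sheet. The pair $(t_*,y_*)$ and all later blocks have a fixed law, and are independent of $x$, of the earlier blocks, and of $\vartheta,\iota$. Hence the gaps $\Theta_1,\Theta_2,\dots$ between renewals are independent copies of a variable $\Theta=\Theta'+\iota$ as in Lemma~\ref{renewal}.

We claim that $\Ebb\Theta^{7/4}\le CK^5$. To see this, take $y_0$ distributed according to normalized $\mu$, so that the sequence of blocks is stationary. By Lemma~\ref{returns}(a), the duration $d_b$ of block $b$ satisfies $\|d_b\|_{15/8}\le CK$. Let $b_*\ge1$ be the first successful block after block $0$. Since $\Pbb(b_*\ge b)=(1-p)^{b-1}$, H\"older's inequality gives $\|d_0+\dots+d_{b_*}\|_{7/4}\le CK/p$. On the event that block $0$ is successful, which has probability $p$, this sum bounds $\Theta_1$. The claim follows.

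Let $\nu_t$ be the law of the position $t$ time units after a given renewal, restricted to the event $\Theta_1\le t$ that the next renewal has already occurred. On this event the position belongs to a later block, so it is independent of what preceded the given renewal. Let $\pi_t$ be the same law restricted further to $t<\Theta_1+\Theta_2$. It has mass at most $CK^5(1+t)^{-7/4}$. Conditioning on the last renewal but one gives $\nu_t=\sum_su_s\pi_{t-s}$. By Lemma~\ref{renewal},
\begin{equation}\label{nu}
\|\nu_t-\nu_{t-1}\|\le K^Ct^{-3/2}.
\end{equation}

Let $s_0$ be the first renewal, and let $J=\lceil\log^4k\rceil$. Outside an event of probability $k^{-4}$, a successful block is completed by the $J$th visit to $Y_*$. By Lemmas~\ref{record} and~\ref{returns}(b), we get $\Pbb(s_0>t)\le C/t$ for $k^{1/4}\le t\le k$. In particular,
\begin{equation}\label{first}
\Pbb(s_0>k/2)\le C/k,\qquad\Ebb\min(s_0,k)\le Ck^{1/4}.
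\end{equation}

\subsection*{Proof of (1), (2) and (3)}
Given $x$ and $s_0=s\le k/2$, the law of $x_k$ is $\nu_{k-s}$ plus a measure of mass at most $\Pbb(\Theta>k/2)$. By~\eqref{nu} it therefore differs from $\nu_k$ by at most
\begin{equation}\label{error}
K^Csk^{-3/2}+CK^5k^{-7/4}.
\end{equation}
By~\eqref{first}, the expectation of this quantity over the event $s_0\le k/2$ is $o(1/k)$, and the complementary event has probability at most $C/k$. So the joint law of the past and future names is within $C/k$ of a product measure. By Lemma~\ref{record}, the same is true without kicks. That law is then within $C/k$ of the product of its own marginals. This proves $\beta_q(k)\le C/k$.

The cubes of $\Acal_k$ that meet the boundary of a convex set have total measure at most $C/k$, so $\Delta(k)=O(1/k)$. A $\gamma$-H\"older function is uniformly within $O(1/k)$ of an $\Acal_q$-measurable one for $q=\lceil k^{1/\gamma}\rceil$. This completes the proof of (3).

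The partitions $\Acal_2,\Acal_4,\Acal_8,\dots$ are weak Bernoulli and increase to the Borel $\sigma$-algebra, which gives (2). Every twist fixes $\partial X$. Since $B$ is mixing for a measure of full support, it is topologically mixing, hence transitive and sensitive to initial conditions. The rational points are periodic and dense, and (1) follows.

\subsection*{Proof of (4)}
Let $f\in\Free_n$ be nonzero and supported in $U$, and recall that $U\times\{1\}$ lies in $Y_*$ up to a null set. Take $q=k^2$, so that the record determines $f(x)$ and $f(x_k)$ up to $O(k^{-2})$. Put $k'=k-k^{3/4}$. We claim that
\begin{equation}\label{small}
\Pbb(x\in U,\ s_0>k/2)=o(1/k),\qquad\Pbb(x_k\in U,\ s_0>k')=o(1/k).
\end{equation}
Up to probability $k^{-4}$, the first event implies that time $0$ is a visit and that the $J$th visit occurs after time $k/2$. The second implies that some visit at a time in $(k',k]$ is preceded by fewer than $J$ visits since time $0$. By Lemma~\ref{record}, we may estimate these events without kicks. By Lemma~\ref{returns}(a), their probabilities are at most $CJ^3k^{-2}$ and $Ck^{3/4}J^3k^{-2}$, respectively. This proves~\eqref{small}.

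The event $k/2<s_0\le k'$ has probability $O(1/k)$. On it, by~\eqref{nu}, the conditional law of $x_k$ is within $o(1)$ of $\nu_k$. Together with \eqref{error} and~\eqref{small}, this gives
\begin{align*}
\int f\cdot(f\circ B^k)\,d\lambda&=\nu_k(f)\int f\,d\lambda+o(1/k),\\
\int f\,d\lambda=\int f\circ B^k\,d\lambda&=\nu_k(f)\,\Pbb(s_0\le k')+o(1/k).
\end{align*}
Hence $\Cor_k(f,f)=\Pbb(s_0>k')\bigl(\int f\,d\lambda\bigr)^2+o(1/k)$. By Lemma~\ref{returns}(c), $\Pbb(s_0>k')\ge c/k$. This proves Theorem~\ref{main}, given Lemmas~\ref{returns}--\ref{common}.

\section{Proof of Lemma~\ref{returns}}

From now on, constants are independent of $N$ unless stated otherwise. We drop the index of the tube when it is clear.

Take $t=M\alpha$ in~\eqref{flow}. Then $j=M\alpha/w+O(1)$, so the differential of $\theta+M\alpha-jw$ is $M\ell\,d\omega+O(1)$. Hence, uniformly in $M\ge1$,
\begin{equation}\label{derivative}
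d\tau^M(u)=M\ell(x)\,d\omega_x(u)\,v(\tau^Mx)+O(|u|).
\end{equation}
Choose $c_0>0$ such that $|d\omega_j(v_i)|\ge2c_0|v_i|$ in (T2). At a point $(x,i)\in Y_*$, define the cones
\[
\Ccal=\{u:|d\omega_i(u)|\ge c_0|u|\},\qquad\Ccal'=\{u:|d\omega_i(u)|\ge c_0|u|/2\}.
\]
For large $N$, \eqref{derivative} and (T2) give
\begin{equation}\label{cones}
dG(\Ccal')\subseteq\Ccal,\qquad|dG(u)|\ge cNR|u|\ge2|u|\ \text{ for }u\in\Ccal',\qquad\|{\textstyle\bigwedge^2}dG\|\le CNR.
\end{equation}

Long returns occur only near resonances. By (T3) and compactness, there is an integer $D_0$ such that every circle contains an arc of more than $1/D_0$ turns in the interior of another tube. Write $\|\cdot\|$ for the distance from $\Zbb$. By Dirichlet's theorem, some $1\le d\le D_0$ satisfies $\|dN\omega\|\le1/D_0$. The rotation $\tau^{dN}$ cannot jump over the arc, so $R\le d(1+1/\|dN\omega\|)$. With $D=D_0!$ we obtain
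\begin{equation}\label{resonance}
R>2D\quad\Longrightarrow\quad\|DN\omega\|\le2D/R.
\end{equation}

An \newword{unstable segment} is a segment $W$ in a cell of $Y_*$ whose direction lies in $\Ccal$ at all its points, and almost all of whose points are regular. It is a \newword{chord} if both its endpoints lie on the boundary of the cell. Each cell of $Y_*$ is foliated, up to a null set, by chords parallel to the velocity of the preceding tube.

The forward $(1,1)$-cylinders cut $W$ into intervals, whose $G$-images are again unstable segments. Choose $y$ uniformly in $W_0=W$, and define $W_{j+1}$ recursively as the image of the interval of $W_j$ that contains $G^jy$. Given the history up to step $j$, the point $G^jy$ is uniform in $W_j$. So $(W_j)$ is a Markov chain.

\begin{lemma}\label{growth}
There is $C_1$ such that, for all large $N$ and every unstable segment $W$,
\[
\Ebb|W_1|^{-1/3}\le\tfrac12|W|^{-1/3}+C_1.
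\]
\end{lemma}

\begin{proof}
We show that, for $|W|\le1/N$, the intervals $I$ of $W$ satisfy
\begin{equation}\label{short}
\sum_I|I|\,|GI|^{-1/3}\le CN^{-1/3}|W|^{2/3}.
\end{equation}
This suffices. Indeed, a longer segment can be divided into parts $W'$ with $1/(2N)\le|W'|\le1/N$. Subdividing only increases the sum, and each part contributes at most $C|W'|$.

Along $W$, the derivative of $N\omega$ has absolute value between $cN$ and $CN$, so $N\omega$ varies by at most $C$. Let $t$ range over the powers of $2$. Let $l_t$ be the total length and $n_t$ the number of the intervals with $t\le R<2t$. Put $t_0=1/(N|W|)$. We prove three estimates:
\begin{equation}\label{three}
l_t\le|W|\min(1,Ct_0/t),\qquad n_t\le C(t+Nt^2|W|),\qquad\sum_tl_t^{2/3}\le C|W|^{2/3}.
\end{equation}

The first follows from~\eqref{resonance}. For the second, the integer $j$ in formula~\eqref{flow} for $\tau^{Ns}$ takes at most $C(1+Ns|W|)$ values on $W$. The same bound therefore holds for the number of cuts made by the cells at the $s$th iterate, and we sum over $s<2t$.

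For the third, let $x\in W$ have $R>2D$. Let $p$ be the integer nearest to $DN\omega(x)$, and put $e=DN\alpha-p\ell$. Then $\tau^{ND}x=\varphi^{e(x)}x$, and $|e(x)|\le C/R$. Write $R=DR'+s$ with $0\le s<D$. As $\sigma$ runs from $R'-1$ to $R'$, the point $\varphi^{sN\alpha+\sigma e}x$ moves from outside $O$ into a cell of $O$. So, for some such $\sigma$, it lies on a facet of that cell that is transversal to the flow.

Modulo $\ell(x)$, the flow time from $x$ to such a facet is $g(x)$, where $g$ belongs to a list of at most $C$ affine functions. Thus
\[
sN\alpha(x)+\sigma e(x)=g(x)+j\ell(x),\qquad\text{with }|j-sN\omega(x)|\le C.
\]
There are at most $C$ possibilities for $(p,s,g,j)$ on $W$. Solving for $D\sigma+s$, we find that $|R-H(x)|\le D$, where $H$ belongs to a list of at most $C$ quotients $H=f_1/f_2$ of affine functions on $W$.

A nonzero affine function $f$ on $W$ satisfies $|\{|f|\le\eta\max|f|\}|\le4\eta|W|$ for all $\eta>0$. Therefore, with $t_H=\max|f_1|/\max|f_2|$,
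\[
\bigl|\{t/2\le|H|\le3t\}\bigr|\le C|W|\min(t/t_H,\,t_H/t).
\]
The third estimate follows by summing geometric series.

By \eqref{cones}, H\"older's inequality and~\eqref{three}, the left side of~\eqref{short} is at most
\begin{align*}
C\sum_tl_t^{2/3}\Bigl(\frac{n_t}{Nt}\Bigr)^{1/3}
&\le CN^{-1/3}\sum_tl_t^{2/3}+C|W|^{1/3}\sum_tl_t^{2/3}t^{1/3}\\
&\le CN^{-1/3}|W|^{2/3}+C|W|t_0^{1/3}.
\end{align*}
The last two terms are of the same size, and \eqref{short} is proved.
\end{proof}

We now prove Lemma~\ref{returns}; for the rest of this section constants may depend on $N$. Foliate each cell of $Y_*$ by chords parallel to the preceding velocity $v_i$. Let $t>2D$ and $R(y)\ge t$. By~\eqref{resonance}, $Gy$ lies on a chord on which $\|DN\omega_i\|\le C/t$. These chords have transversal measure at most $C/t$, because $\omega_i$ is a quotient of affine functions with $|d\omega_i|\ge c$. Moreover, $\tau_i^{-ND}$ moves $Gy$ out of $O$ by a flow time at most $C/t$, so $Gy$ is within $C/t$ of an end of its chord.

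Thus $G\{R\ge t\}$ lies in a union $E_t$ of disjoint unstable segments $W_0$, such that
\[
\mu(E_t)\le Ct^{-2},\qquad\int_{E_t}|W_0|^{-1/3}\,d\mu\le Ct^{-5/3}.
\]
For $t\le2D$ the same holds with $E_t=Y_*$. This proves (a).

By~\eqref{resonance}, the proportion of an unstable segment $W$ on which $R\ge s$ is at most $\min(1,C/(s|W|))\le C(s|W|)^{-1/3}$. Iterating Lemma~\ref{growth} from $E_t$, we get for $j\ge1$ and $1\le t\le k$
\[
\mu\{R\ge t,\ R\circ G^j\ge s\}\le Ct^{-2}s^{-1/3}(2^{-j}k^{1/3}+1).
\]
Put $s_j=k/(4j^2)$ and $\eta_j=j^{2/3}(2^{-j}+k^{-1/3})$. For $s=s_j$, the right side is at most $Ct^{-2}\eta_j$. By (a), the left side is also at most $Cs_j^{-2}$.

By (a), the points whose first visit occurs after time $k/2$ have measure at most $C/k$. Among the other points, at most $C\min(R(y),k)$ make their first visit at a given point $Gy$. If the $J$th visit of one of them occurs after time $k$, then $R(G^jy)\ge s_j$ for some $1\le j<J$. Letting $t$ range over the powers of $2$ up to $k$, we find that such points have measure at most
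\[
C\sum_{j<J}\sum_t\min\bigl(ts_j^{-2},\,\eta_j/t\bigr)
\le C\sum_{j<J}\frac{\eta_j^{1/2}}{s_j}
\le\frac Ck\sum_{j<J}j^{7/3}\bigl(2^{-j/2}+k^{-1/6}\bigr).
\]
This is at most $C/k$ when $J\le k^{1/20}$, which proves (b).

For (c), take a cell with a facet in $\partial X$. For each tube that contains the cell, the velocity is tangent to the facet, and $\omega$ vanishes on the facet. By (T2) there is only one such tube, so the cell is disjoint from $O$. In this cell, a point at distance $\rho$ from the facet moves parallel to it, by at most $C\rho$ per unit time. Hence the points within $c/k$ of a fixed small disc in the interior of the facet remain in the cell up to time $k$. This proves (c).

\section{Proof of Lemmas~\ref{leaves} and~\ref{common}}

Constants are again independent of $N$. A \newword{special passage} consists of $n-1$ consecutive returns with $R=1$, starting from the sheet $2$, all of whose $n$ points lie in $U$. Distinct special passages share no return.

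By (T4), the derivative of a special passage is the composition of the maps $x_i\mapsto x_i+b_ix_{i-1}$, for $i=2,\dots,n$ in this order, with $|b_i|\le CN$. Its inverse is the bidiagonal matrix with diagonal entries $1$ and subdiagonal entries $-b_i$. By Jacobi's identity for complementary minors, the $2\times2$ minors of the derivative are $O(N^{n-2})$. On the other hand, it expands $\Ccal$ by at least $(cN)^{n-1}$. Let $s_j(y)$ now denote the number of special passages among the first $j$ returns of $y$. Combining this with~\eqref{cones}, we get, for every unit vector $u\in\Ccal$,
\begin{equation}\label{second}
\|{\textstyle\bigwedge^2}dG^j\|\le C_2^{\,j}N^{-s_j}\,|dG^j(u)|.
\end{equation}

\begin{lemma}\label{control}
Let $E\subseteq U$ be an open ball, and let $\delta>0$. There are $L$ and $p>0$ such that the following holds for all large $N$ and every unstable segment $W$ with $|W|\ge\delta$. With probability at least $p$, within its first $L$ steps the chain $(W_j)$ makes a special passage, and also visits, at two times that differ by $1$, chords of the first sheet that meet $E$.
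\end{lemma}

\begin{proof}
We first describe a single move. Let $W$ lie in the sheet $i$, with $|W|\ge\delta$. Let $x'$ be a point on the $T_i$-circle through some $x\in W$, and suppose that the ball of radius $\rho$ about $x'$ lies in a tube other than $T_i$. We claim that there are $p',\delta'>0$, depending only on $\delta$ and $\rho$, with this property: for large $N$, with probability at least $p'$, we have $R=1$ and $W_1$ is a chord of length at least $\delta'$ that meets the ball.

Indeed, let $W'\subseteq W$ be a subsegment of length $\min(\delta,c\rho)$ that contains $x$. Measure the position along circles by an angular coordinate in $\Rbb/\Zbb$. All the circles through $W'$ lie in the ball over a common angular interval of length $c\rho$. Along $W'$, the angular coordinate of the $\tau_i^N$-image is monotone, with speed between $cN$ and $CN$. So, for large $N$, a proportion at least $c\rho$ of $W'$ lands in the ball and has $R=1$. The intervals with $R=1$ are mapped onto chords, except possibly for two at the ends of $W$, which have length at most $C/N$. Finally, Lemma~\ref{growth} gives $\Pbb(|W_1|<\delta')\le C\delta'^{1/3}(\delta^{-1/3}+1)$. The claim follows by taking $\delta'$ small.

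Now fix a circle $\gamma_0$, and take $\gamma_1,\dots,\gamma_s$ as in (T3), with $\gamma_a$ in the tube $T_{j_a}$. Choose $x_a\in\gamma_{a-1}\cap\gamma_a$ for $1\le a\le s$, and $x_{s+1}\in\gamma_s\cap E$. Suppose that $W$ lies in the sheet $j_0$ and meets a circle close to $\gamma_0$.

One move brings the chain close to $x_1$, which is interior to $T_{j_1}$. We then make moves with $x'=x$ until the sheet $j_1$ is reached. This takes fewer than $m$ moves, since the chords lie in $T_{j_1}$. Next we move close to $x_2$, wait in the same way for the sheet $j_2$, and so on. Once close to $x_{s+1}$, we make $3m$ more moves with $x'=x$. These include a special passage and two successive visits to the first sheet, as required.

The number of moves is at most $m(s+4)$, and each move multiplies the error in position by a bounded factor and adds at most $\rho$ to it. So a sufficiently small $\rho$ serves for all of them, and for all circles in a neighbourhood of $\gamma_0$. The set of all circles is compact, so the constants can be chosen uniformly.
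\end{proof}

\begin{proof}[Proof of Lemma~\ref{leaves}]
Put $\delta_1=(8C_1)^{-3}$. Take $L$ and $p$ from Lemma~\ref{control}, for $\delta_1$ and any fixed ball. Let
\[
V(W)=1+\frac{p}{8C_1}|W|^{-1/3}.
\]
By Lemma~\ref{growth}, $\Ebb|W_L|^{-1/3}\le\frac12|W|^{-1/3}+2C_1$. If $|W|<\delta_1$, this gives $\Ebb V(W_L)\le\frac{1+3p/4}{1+p}V(W)$. If $|W|\ge\delta_1$, then together with Lemma~\ref{control} it gives $\Ebb[2^{-s_L}V(W_L)]\le(1-p/4)V(W)$. In either case,
\[
\Ebb\bigl[2^{-s_L}V(W_L)\bigr]\le(1-c)V(W).
\]
We iterate this and integrate over the foliation of $Y_*$ by chords, obtaining $\int2^{-s_j}d\mu\le Ce^{-cj}$. Hence there is $\kappa>0$, independent of $N$, such that $\mu\{s_j<\kappa j\}\le Ce^{-\kappa j}$. We take $N$ so large that $C_2N^{-\kappa}\le1/2$.

Let $j_0\ge1$. Outside a set of measure $Ce^{-\kappa j_0}$, we have $s_j(y)\ge\kappa j$ for all $j\ge j_0$. Take such a regular point $y$. Let $\gamma^s$ be parallel to the $dG^a$-preimage of the hyperplane $\ker d\omega$ at $G^ay$. Let $w\ne0$ be tangent to $\gamma^s$, and put $w_j=dG^j(w)$. By~\eqref{cones}, $w_j\notin\Ccal'$ for $0\le j\le a$, so $w_j$ makes an angle at least $c$ with every vector of $\Ccal$. For a unit vector $u\in\Ccal$ at $y$, we then have
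\[
c\,|w_j|\,|dG^j(u)|\le|w_j\wedge dG^j(u)|\le\|{\textstyle\bigwedge^2}dG^j\|\,|w|.
\]
By~\eqref{second}, $|w_j|\le C^{j_0}2^{-j}|w|$.

The intermediate iterates obey a similar bound. By~\eqref{derivative}, $NR|d\omega(w_j)|\le C(|w_j|+|w_{j+1}|)$. By~\eqref{derivative} again, $|d\tau^{Nt}(w_j)|\le C(|w_j|+|w_{j+1}|)$ for all $t\le R$.

Let $\gamma^u$ be parallel to the $dG^a$-image of any nonzero vector of $\Ccal$ at $G^{-a}y$. By~\eqref{cones}, this direction lies in $\Ccal$, and is contracted by a factor at least $2$ at each backward return. By \eqref{derivative} and~\eqref{cones}, within each return its length is at most $C$ times its length at the end of that return.

So there is a constant $C_3>1$ with the following property. During the $j$th forward (respectively, backward) return, the derivatives of the iterates of $F$ map $\gamma^s$ (respectively, $\gamma^u$) to sets of radius at most $\rho_j=C_3^{j_0}2^{-j}\delta$.

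The $\rho$-neighbourhood in $Y$ of the boundaries of the $q$-cells has measure at most $Cq\rho$. The orbit segments between successive visits to $Y_*$ are disjoint, and $F$ preserves $\mu$. So the points of $Y_*$ whose $j$th return passes through this neighbourhood also have measure at most $Cq\rho$. Taking $\rho=\rho_j$ and summing over $j$, we discard a set of measure at most $CC_3^{j_0}q\delta$.

For the remaining points, the two leaves lie in their cylinders. Indeed, as long as a smaller concentric leaf lies in the cylinder, the iterates are affine on it, so its images stay at a positive distance from the boundaries of the $q$-cells. By the continuity of $F$, its radius can then be increased.

It remains to take $j_0$ maximal with $C_3^{j_0+1}\le(q\delta)^{-1/2}$; if there is no such $j_0\ge1$, the lemma is trivial. The exceptional set has measure at most $C(q\delta)^c$, and the bounds on the radii hold. All constants are independent of $N$.
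\end{proof}

\begin{proof}[Proof of Lemma~\ref{common}]
Fix a ball $E_0$ whose closure lies in a cell contained in $U$, and view it in the first sheet. By Lemma~\ref{leaves} with $a=K$ and $q=1$, there is $\delta_0>0$, \emph{independent of $N$ and $K$}, such that at least half of the points of $E_0$ have a leaf $\gamma^s$ of radius $\delta_0$. We take $\delta_0$ smaller than the distance from $E_0$ to the boundary of its cell.

Cover $E_0$ by finitely many balls of radius $c_1\delta_0$ centred in $E_0$, where $c_1$ is a small constant. Take $N$ so large that Lemma~\ref{control} applies to each of these balls, with $\delta=\delta_1$. This is the last condition on $N$.

One of the balls, say $E$, contains a set of measure at least $c$ of points $y$ that have such a leaf. Fix a grid of open cubes of diameter $\eps/2$, and discard the points for which $G^Ky$ is within $2^{-K}$ of the boundary of a cube. They have measure at most $C2^{-K}/\eps$, which is negligible if $K\ge C\log(1/\eps)$.

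Let $\Qcal$ consist of those intersections of a forward $(K,1)$-cylinder with the $G^K$-preimage of a cube that contain one of the remaining points $y$. These sets are disjoint, open and convex, have total measure at least $c$, and satisfy (a). Each contains the leaf $\gamma^s$ of its point $y$.

Call a chord \newword{good} if it lies in the first sheet and meets $E$. A good chord $W$ extends at least $\delta_0/2$ on both sides of a point $y'\in E$. The directions of $\gamma^s$ lie outside $\Ccal'$ at $y$, the direction of $W$ lies in $\Ccal$ at $y'$, and $|y-y'|\le2c_1\delta_0$. So, if $c_1$ is small enough, $\gamma^s$ and $W$ form an angle at least $c$, and $\gamma^s-W$ contains a ball of radius $c\delta_0$ about $0$. By Lemma~\ref{convex},
\begin{equation}\label{cross}
|W\cap Q|\ge c\,|W|\,\lambda(Q)\qquad\text{for every good $W$ and every $Q\in\Qcal$}.
\end{equation}

An $\eps$-box contains a ball of radius $c\eps$, which occupies a proportion at least $c$ of it. Foliate this ball by segments $W_0$ parallel to the preceding velocity, and choose a point uniformly in it. Then $\Ebb|W_0|^{-1/3}\le C\eps^{-1/3}$. By Lemma~\ref{growth}, $\Ebb|W_K|^{-1/3}\le4C_1$, so $|W_K|\ge\delta_1$ with probability at least $1/2$.

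Let $c'_t$ be the probability that, among the steps $K,\dots,2K$, the chain is at a good chord both at time $t$ and at time $t+1$. Since $K\ge L$ for small $\eps$, Lemma~\ref{control} gives $\sum_tc'_t\ge c$. The probability that, among these steps, the chain is at a good chord at time $t$ is at least $(c'_t+c'_{t-1})/2$. The history up to step $j$ determines $t_j$, and given this history the point $G^jy$ is uniform in $W_j$. So (b) follows from~\eqref{cross}, with $c_t$ a constant multiple of $c'_t$. This proves Lemma~\ref{common} and completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
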